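\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sign}{\operatorname{sign}}

\title{Compressed Sensing Off the Grid, One Sample at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Bhaskar, Shah and Recht proved that a semidefinite program recovers $s$ well separated sinusoids with random phases from $O(s\log s\log n)$ samples chosen at random out of $n$. This paper gives a short, self-contained proof of their theorem. The dual certificate is assembled one sample at a time by a damped Kaczmarz iteration. The squared steps of this iteration telescope, so the only tail bound needed is Markov's inequality. The deterministic kernel estimates are proved from scratch and can be checked by hand. The argument also gives more than the original: the phases may be arbitrary, and $O(s\log n)$ samples suffice.
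\end{abstract}

\section{Introduction}

A signal with $s$ nonzero discrete Fourier coefficients can be recovered by convex programming from about $s\log n$ of its $n$ entries, chosen at random~\cite{CRT}. Tang, Bhaskar, Shah and Recht~\cite{TBSR} extended this principle to frequencies that do not lie on a grid. Their proof constructs a trigonometric polynomial that uses only the observed indices, interpolates the phases of the signal at the true frequencies, and has modulus less than one elsewhere. The polynomial is defined by inverting a random matrix, and most of the work goes into controlling the effect of that inverse.

We build the polynomial incrementally instead. Each new sample contributes one monomial, whose coefficient is chosen to reduce the current interpolation error. The square of the coefficient is bounded by a small multiple of this reduction. The random part of the resulting polynomial is therefore a martingale whose squared increments have a small sum \emph{for every outcome}, and such a martingale can be bounded in a few lines. This leads to the following form of the theorem.

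\begin{theorem}\label{thm:main}
There is a numerical constant $C$ with the following property. Let $n\ge4$ and $0<\delta<1$, and fix a signal
\[
x^\star_j=\sum_{k=1}^s c_k e^{i2\pi f_kj},\qquad j=0,\dots,n-1,
\]
with nonzero complex coefficients $c_k$ and with frequencies $\Omega=\{f_1,\dots,f_s\}\subset[0,1)$ whose pairwise wrap-around distances are at least $4/n$. Observe $x^\star$ on a uniformly random set $T\subset\{0,\dots,n-1\}$ of size
\[
m\ge Cs\log\frac n\delta .
\]
Then, with probability at least $1-\delta$, the semidefinite program \eqref{eq:sdp} has a unique solution, and this solution yields both $x^\star$ and $\Omega$.
\end{theorem}

\begin{remark}
{\bf (The Original Statement)} Theorem~1.1 of~\cite{TBSR} assumes random phases, separation $1/\lfloor(n-1)/4\rfloor$, and
\[
m\ge C\max\Big\{\log^2\frac n\delta,\ s\log\frac s\delta\log\frac n\delta\Big\}.
\]
That separation exceeds $4/n$. The maximum is at least $(\log2)\,s\log(n/\delta)$, by its first entry if $s=1$ and by its second if $s\ge2$. The original theorem thus follows from Theorem~\ref{thm:main} by conditioning on the phases. The index set $\{-2M,\dots,2M\}$ used in~\cite{TBSR} is covered too, since shifting the indices changes only the phases.
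\end{remark}

\begin{remark}
{\bf (Prerequisites)} Apart from elementary analysis and linear algebra, we use two classical facts, each stated where it is needed: the Carath\'eodory--Toeplitz decomposition, and Bernstein's bound on the derivative of a trigonometric polynomial. We quote no concentration theorem, and no estimate from~\cite{TBSR} or~\cite{CFG}. The constant $C$ is large, and we do not try to optimize it.
\end{remark}

Section~\ref{sec:sdp} describes the program and reduces recovery to the existence of a certificate. Section~\ref{sec:prior} compares the argument with earlier ones and records where its ideas come from. Section~\ref{sec:proof} constructs the certificate. A few calculus facts about one explicit function are verified in Appendix~\ref{apx:kernel}.

\section{The Semidefinite Program and Its Certificate}\label{sec:sdp}

Let $a(f)=(e^{i2\pi fj})_{j=0}^{n-1}$, so that $x^\star=\sum_kc_ka(f_k)$, and write $\sign(c)=c/|c|$. The program proposed in~\cite{TBSR} is
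\begin{equation}\label{eq:sdp}
\operatorname*{minimize}_{W,\,x,\,\tau}\ \ \frac1{2n}\operatorname{trace}(W)+\frac\tau2
\quad\text{subject to}\quad
\begin{bmatrix}W&x\\x^*&\tau\end{bmatrix}\succeq0,\quad W\text{ Toeplitz},\quad x_T=x^\star_T .
\end{equation}
The signal supplies a feasible point of cost $\|c\|_1$, namely
\begin{equation}\label{eq:truth}
\begin{bmatrix}W^\star&x^\star\\(x^\star)^*&\tau^\star\end{bmatrix}
=\sum_{k=1}^s|c_k|
\begin{bmatrix}\sign(c_k)a(f_k)\\1\end{bmatrix}
\begin{bmatrix}\sign(c_k)a(f_k)\\1\end{bmatrix}^* .
\end{equation}
Other feasible points are described by a classical lemma.

\begin{lemma}[Carath\'eodory--Toeplitz; see~\cite{GS}]\label{lm:ct}
A positive semidefinite $n\times n$ Toeplitz matrix of rank $r$ can be written as $\sum_{l=1}^rd_l\,a(g_l)a(g_l)^*$ with $d_l>0$ and $g_l\in[0,1)$.
\end{lemma}

We use the standard duality criterion, in the following form.

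\begin{proposition}\label{pro:cert}
Suppose that the restricted vectors $a(f_1)_T,\dots,a(f_s)_T$ are linearly independent, and that some $q\in\C^n$ supported on $T$ satisfies
\begin{equation}\label{eq:cert}
a(f_k)^*q=\sign(c_k)\quad(1\le k\le s),\qquad |a(f)^*q|<1\quad(f\in[0,1)\setminus\Omega).
\end{equation}
Then \eqref{eq:truth} is the unique solution of \eqref{eq:sdp}.
\end{proposition}

\begin{proof}
Let $(W,x,\tau)$ be feasible and decompose $W$ by Lemma~\ref{lm:ct}. The $r$ vectors $a(g_l)$ are independent, because $W$ has rank $r$. By the Schur complement criterion, $x=\sum_lb_la(g_l)$ for some $b$ with $\sum_l|b_l|^2/d_l\le\tau$. Hence the cost is at least
\[
\frac12\sum_l\Big(d_l+\frac{|b_l|^2}{d_l}\Big)\ \ge\ \sum_l|b_l|\ \ge\ \operatorname{Re}\sum_l\overline{b_l}\,a(g_l)^*q
=\operatorname{Re}x^*q=\operatorname{Re}(x^\star)^*q=\|c\|_1 .
\]
If the cost equals $\|c\|_1$, then $|b_l|=d_l>0$ and $g_l\in\Omega$ for every $l$, and $\tau=\sum_l|b_l|$. The constraint $x_T=x_T^\star$ and the independence hypothesis now identify the pairs $(b_l,g_l)$ with the pairs $(c_k,f_k)$.
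\end{proof}

\subsection{Localizing the Frequencies}\label{sec:localize}

We have $s\le n/4$, and any $n$ distinct vectors $a(f)$ are independent. The solution \eqref{eq:truth} therefore reveals the frequencies:
\[
\Omega=\{f:\ a(f)\in\operatorname{range}(W^\star)\}.
\]

The two other formulations in~\cite{TBSR} follow from the same certificate. First, $x^\star$ is the unique minimizer of the atomic norm $\min\{\sum_l|b_l|:x=\sum_lb_la(g_l)\}$ subject to $x_T=x^\star_T$, because each such decomposition gives a feasible point of cost $\sum_l|b_l|$, as in \eqref{eq:truth}.

Second, consider the dual problem of maximizing $\operatorname{Re}(x^\star)^*\hat q$ over vectors $\hat q$ supported on $T$ with $\sup_f|a(f)^*\hat q|\le1$. The certificate $q$ is a maximizer, and every maximizer satisfies the equalities in \eqref{eq:cert}. A point $\hat q$ in the relative interior of the set of maximizers is a convex combination of $q$, with positive weight, and another maximizer. So $|a(f)^*\hat q|=1$ exactly on $\Omega$.

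\section{Prior Art and Sources of the Ideas}\label{sec:prior}

When all samples are observed, a certificate was constructed by Cand\`es and Fernandez-Granda~\cite{CFG}. They interpolate with translates of a kernel and of its derivative, and they treat points near to and far from $\Omega$ separately. Section~\ref{sec:full} follows their plan, with the kernel of the Hann window~\cite{Harris} in place of the squared Fej\'er kernel. The main lobes at distinct frequencies are then disjoint, and a single tail sum controls all of their interactions. Tail sums of this window were used for frequency estimation at a comparable separation by Chen, Lee and Negahban~\cite{CLN}.

The proof in~\cite{TBSR} imports the numerical estimates of~\cite{CFG} and subsamples the kernel. It controls the resulting polynomial and three of its derivatives with the matrix Bernstein inequality, Talagrand's inequality, and Hoeffding's inequality for the random phases. From that paper we keep the framework of Section~\ref{sec:sdp} and the expression of the interpolation matrix as an average of rank-one matrices. We also keep the passage from a grid to the continuum by Bernstein's polynomial inequality, which~\cite{TBSR} credits to~\cite{BTR}.

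The closest later work is that of Poon, Keriven and Peyr\'e~\cite{PKP}, who removed the random phases by extending the golfing scheme of Gross~\cite{Gross} and of Cand\`es and Plan~\cite{CP} to measures. Their theory covers noise and much more general measurements, which we do not treat. For Fourier samples, drawn with the weights of the squared Fej\'er kernel, their sample size has order $s\log s\log(s/\delta)+s\log(n/\delta)$. Golfing splits the samples into batches, and needs concentration estimates to show that a batch both contracts the residual and adds little error away from the support.

Our iteration can be viewed as golfing with batches of size one, where no concentration is asked of any step. It is a damped form of the randomized Kaczmarz method of Strohmer and Vershynin~\cite{SV}. Its step size grows as the residual shrinks, which plays the role of the unequal batch sizes in~\cite{CP,HL}. Charging squared steps to a decreasing potential is standard for least mean squares algorithms~\cite{CLW}, and Burstein, Iosevich and Krause~\cite{BIK} recently used a budget of this kind to prove restricted isometry bounds. The product inequality in Lemma~\ref{lm:uniform} is familiar from online prediction~\cite{CMS}. The final correction is the usual Neumann series argument. We are not aware of an earlier construction of a certificate along these lines.

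\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We rescale frequency by $t=nf$ and center the indices. Put
\[
t_k=nf_k,\qquad \xi_j=\pi-\frac{2\pi j}n,\qquad \chi_j(t)=e^{i\xi_jt}\qquad(0\le j<n).
\]
A \emph{polynomial} will mean a function $P=\sum_jq_j\chi_j$ on $\R$, and we say that $P$ is \emph{supported on $T$} if $q$ is. Since
\begin{equation}\label{eq:dictionary}
P(nf)=e^{i\pi nf}a(f)^*q,
\end{equation}
the modulus $|P|$ has period $n$. Bernstein's inequality~\cite{Zygmund} states that $\|p'\|_\infty\le N\|p\|_\infty$ for a trigonometric polynomial $p$ of degree at most $N$. Applied in the variable $\pi t/n$ with $N=n$, it gives
\begin{equation}\label{eq:bernstein}
\|P'\|_\infty\le\pi\|P\|_\infty .
\end{equation}

The points of $\Lambda=\{t_1,\dots,t_s\}+n\Z$ will be called \emph{nodes}. They are at least $4$ apart, and $d(t)$ denotes the distance from $t$ to $\Lambda$. The \emph{data} of a polynomial are
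\[
JP=\big(P(t_1),\dots,P(t_s),P'(t_1),\dots,P'(t_s)\big)\in\C^{2s}.
\]
Let $u_k=e^{i\pi t_k}\sign(c_k)$. In view of \eqref{eq:cert} and \eqref{eq:dictionary}, we seek a polynomial $Q$ supported on $T$ with $JQ=(u,0)$ and $|Q|<1$ off $\Lambda$. There are three steps:
\begin{enumerate}
\item Using all $n$ indices, construct a linear interpolation map $H$ from data to polynomials such that $H(u,0)$ is a certificate with some room to spare.
\item Using only $T$, construct a polynomial $Q$ that approximately matches given data and is uniformly close to $HJQ$.
\item Combine $2s+1$ such polynomials to match the data $(u,0)$ exactly.
\end{enumerate}

\subsection{When Every Sample Is Available}\label{sec:full}

Let $w_j=1+\cos\xi_j$ be the Hann weights and let $e_j=J\chi_j$. For $v\in\C^{2s}$ define
\begin{equation}\label{eq:Pv}
P_v=\frac1n\sum_jw_j(e_j^*v)\chi_j,\qquad\text{so that}\qquad JP_v=Dv,\quad D=\frac1n\sum_jw_je_je_j^* .
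\end{equation}
Writing $v=(\alpha,\beta)$ and $K=\frac1n\sum_jw_j\chi_j$, we have $P_v(t)=\sum_k\big(\alpha_kK(t-t_k)-\beta_kK'(t-t_k)\big)$. The kernel $K$ is a periodization of
\[
\kappa(t)=\frac1{2\pi}\int_{-\pi}^{\pi}(1+\cos\xi)e^{i\xi t}\,d\xi=\frac{\sin\pi t}{\pi t(1-t^2)} .
\]
Indeed, on $[-\pi,\pi]$ we have the absolutely convergent Fourier series $(1+\cos\xi)e^{i\xi t}=\sum_{p\in\Z}\kappa(t-p)e^{ip\xi}$, and averaging it over the $\xi_j$ gives $K(t)=\sum_{p\in n\Z}(-1)^p\kappa(t-p)$. Thus $P_v$ is a sum with one term for each node:
\begin{equation}\label{eq:nodes}
P_v(t)=\sum_{k=1}^s\sum_{p\in n\Z}(-1)^p(\alpha_k\kappa-\beta_k\kappa')(t-t_k-p).
\end{equation}
The following facts are checked in Appendix~\ref{apx:kernel}.

\begin{lemma}\label{lm:kernel}
Let $\sigma=\pi^2/3-2=1.289\ldots$. Then $\kappa(0)=1$, $\kappa'(0)=0$, $\kappa''(0)=-\sigma$, and:
\begin{enumerate}
\item[(a)] $|\kappa|\le1$, $|\kappa'|\le\sigma$, $|\kappa''|\le\sigma$ and $|\kappa'''|\le\pi\sigma$ everywhere.
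\item[(b)] $|\kappa(t)|$ is at most $1-t^2/2$ for $|t|\le1$, at most $1/2$ for $|t|\ge1$, and at most $1/16$ for $|t|\ge2$.
\item[(c)] If $|\theta_1|\ge3$ and $|\theta_r|\ge2r$ for $r\ge2$, then $\displaystyle\sum_{r\ge1}\max_{0\le\ell\le3}4^{-\ell}|\kappa^{(\ell)}(\theta_r)|\le\frac1{45}$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{pro:full}
We have $D\succeq\frac18I$. The map $Hy=P_{D^{-1}y}$ satisfies $\|He_j\|_\infty\le41$ for every $j$, and $\bar Q=H(u,0)$ satisfies
\begin{equation}\label{eq:margin}
|\bar Q(t)|\le1-\tfrac1{62}\min\{1,d(t)^2\}\qquad(t\in\R).
\end{equation}
\end{proposition}

\begin{proof}
Given $v=(\alpha,\beta)$, put $B=\frac1{45}\max_k(|\alpha_k|+4|\beta_k|)$. For a point $t$, list the nodes $\lambda_0,\lambda_1,\dots$ in order of distance from $t$. Any $r+1$ nodes span a length of at least $4r$, so $|t-\lambda_r|\ge2r$. If $|t-\lambda_0|\le1$, then also $|t-\lambda_1|\ge3$. Lemma~\ref{lm:kernel}(c) therefore has two consequences.
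\begin{enumerate}
\item[(i)] At any $t$, the terms of \eqref{eq:nodes} other than those of the two nearest nodes contribute at most $B$ in modulus.
\item[(ii)] On $|t-t_k|\le1$ we have $P_v(t)=(\alpha_k\kappa-\beta_k\kappa')(t-t_k)+G(t)$, where $|G^{(\ell)}|\le4^\ell B$ for $\ell=0,1,2$.
\end{enumerate}

\emph{Invertibility.} Evaluating (ii) at $t_k$ gives
\begin{equation}\label{eq:coeff}
|\alpha_k-P_v(t_k)|\le B,\qquad|\sigma\beta_k-P_v'(t_k)|\le4B .
\end{equation}
Take $k$ with $|\alpha_k|+4|\beta_k|=45B$. Since $\sigma>1$ and $1+16/\sigma<14$, we obtain
\begin{equation}\label{eq:B}
31B\le\max_k\big(|P_v(t_k)|+4|P_v'(t_k)|\big).
\end{equation}
In particular $\|v\|_\infty\le45B\le\frac{45\cdot5}{31}\|Dv\|_\infty\le8\|Dv\|_\infty$. Applying this to the eigenvectors of the positive semidefinite matrix $D$ shows that $D\succeq\frac18I$.

\emph{Boundedness.} Each term of \eqref{eq:nodes} has modulus at most $45B$, so (i) gives $\|P_v\|_\infty\le91B$. If $Dv=e_j$, the right side of \eqref{eq:B} is at most $1+4\pi$. Hence $\|He_j\|_\infty\le3(1+4\pi)<41$.

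\emph{The margin.} Now let $Dv=(u,0)$. By \eqref{eq:coeff} and \eqref{eq:B}, we have $|\alpha_k-u_k|\le B$, $\sigma|\beta_k|\le4B$ and $B\le1/31$. If $d(t)\ge1$, then (i) and Lemma~\ref{lm:kernel}(a,b) give
\[
|\bar Q(t)|\le(1+B)\big(\tfrac12+\tfrac1{16}\big)+2\cdot4B+B\le\tfrac{27}{31}.
\]
Otherwise, by periodicity, we may assume $d(t)=|t-t_k|<1$. The function $F=\bar Q-u_k\kappa(\cdot-t_k)$ has a double zero at $t_k$. On $[t_k-1,t_k+1]$, (ii) and Lemma~\ref{lm:kernel}(a) give $|F''|\le(\sigma+4\pi+16)B\le\frac{30}{31}$. Therefore
\[
|\bar Q(t)|\le|\kappa(t-t_k)|+|F(t)|\le1-\tfrac12d(t)^2+\tfrac{15}{31}d(t)^2=1-\tfrac1{62}d(t)^2 .\qedhere
\]
\end{proof}

By construction, $JHy=y$ and $HJP_v=P_v$. Consider the interpolation remainders $R_j=\chi_j-HJ\chi_j$. Proposition~\ref{pro:full}, and the map $I-HJ$ applied to \eqref{eq:Pv}, give
\begin{equation}\label{eq:centered}
\|R_j\|_\infty\le42,\qquad\frac1n\sum_jw_j(e_j^*v)R_j=0\quad\text{for every }v\in\C^{2s}.
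\end{equation}

\subsection{A Random Kaczmarz Pass}\label{sec:kaczmarz}

Draw $j_1,\dots,j_m$ independently and uniformly from $\{0,\dots,n-1\}$. Complete the set of values drawn to a set of size $m$ by adding unused indices uniformly at random. By symmetry the result is a uniformly random $m$-subset, and we take it to be $T$.

Fix a parameter $L\ge1$ and target data $y_0\in\C^{2s}$ with $\|y_0\|_2\le\sqrt s$. Writing $\rho_r=\|y_r\|_2/\sqrt s$, define for $r=1,\dots,m$
\begin{equation}\label{eq:iteration}
z_r=\frac{w_{j_r}\,e_{j_r}^*y_{r-1}}{22s\,(1+L\rho_{r-1})},\qquad y_r=y_{r-1}-z_re_{j_r}.
\end{equation}
The output is the polynomial $Q=\sum_rz_r\chi_{j_r}$. It is supported on $T$, and its interpolation error is $y_0-JQ=y_m$. The damping factor $1+L\rho_{r-1}$ keeps the steps short while the error is still large.

\begin{lemma}\label{lm:kaczmarz}
For every outcome, $\max_r|z_r|\le1/L$ and $\sum_r|z_r|^2\le1/L$. If $m\ge1408\,sL$, then
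\[
\mathbb P\big(\|y_m\|_1>\tfrac12\big)\le3se^{-L}.
\]
\end{lemma}

\begin{proof}
Consider step $r$, and abbreviate $j=j_r$, $y=y_{r-1}$, $\rho=\rho_{r-1}$. If $y=0$, this step and all later ones vanish. Otherwise put
\[
\eta=\frac1{1+L\rho},\qquad Z=\frac{w_j|e_j^*y|^2}{22s\|y\|_2^2}.
\]
Since $w_j\|e_j\|_2^2\le2(1+\pi^2)s\le22s$, we have $0\le Z\le1$. Since $D\succeq\frac18I$, the mean of $Z$ given the earlier draws is at least $1/(176s)$. Expanding the square,
\[
\|y_r\|_2^2=\Big(1-2\eta Z+\eta^2Z\,\frac{w_j\|e_j\|_2^2}{22s}\Big)\|y\|_2^2\le(1-\eta Z)\|y\|_2^2,
\]
and hence
\begin{equation}\label{eq:descent}
\rho_r\le(1-\eta Z/2)\,\rho .
\end{equation}
Next, $|z_r|^2=w_j(\eta\rho)^2Z/22\le(\eta\rho)^2Z/2$, and $\eta\rho\le1/L$. So $|z_r|\le1/L$, and by \eqref{eq:descent},
\[
|z_r|^2\le\frac{\eta\rho Z}{2L}\le\frac{\rho_{r-1}-\rho_r}L .
\]
These bounds telescope to at most $\rho_0/L\le1/L$.

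For the last claim, \eqref{eq:descent} and $\eta(1+L\rho)=1$ give
\[
\rho_re^{L\rho_r}\le\rho e^{L\rho}\,e^{-\eta Z/2}\,e^{-L\rho\eta Z/2}=\rho e^{L\rho}e^{-Z/2}\le\rho e^{L\rho}(1-Z/4).
\]
Taking expectations one step at a time, $\E\rho_m\le e^L\big(1-\frac1{704s}\big)^m\le e^{-L}$. As $\|y_m\|_1\le\sqrt2\,s\rho_m$, Markov's inequality completes the proof.
\end{proof}

\subsection{Control on the Continuous Domain}

\begin{lemma}\label{lm:uniform}
Let $\gamma=10^{-6}$. The output of \eqref{eq:iteration} satisfies
\[
\mathbb P\big(\|Q-HJQ\|_\infty>10^{-3}\big)\le16ne^{-\gamma^2L}.
\]
\end{lemma}

\begin{proof}
Write $S=Q-HJQ=\sum_rz_rR_{j_r}$. Fix $t\in\R$ and $\omega\in\{\pm1,\pm i\}$, and let
\[
X_r=\frac L{42}\operatorname{Re}\big(\omega z_rR_{j_r}(t)\big).
\]
By \eqref{eq:centered} with $v=y_{r-1}$, each $X_r$ has mean zero given the earlier draws. By \eqref{eq:centered} and Lemma~\ref{lm:kaczmarz}, we always have $|X_r|\le1$ and $\sum_rX_r^2\le L$. Since $1+x\ge e^{x-x^2}$ for $|x|\le1/2$,
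\[
1=\E\prod_r(1+\gamma X_r)\ge\E\exp\Big(\gamma\sum_rX_r-\gamma^2L\Big).
\]
By Markov's inequality, outside an event of probability at most $e^{-\gamma^2L}$ we have $\sum_rX_r\le2\gamma L$, that is, $\operatorname{Re}(\omega S(t))\le84\gamma$.

Take a union bound over the four values of $\omega$ and the $4n$ points of $\frac14\Z\cap[0,n)$. Outside an event of probability at most $16ne^{-\gamma^2L}$, we get $|S|\le84\sqrt2\,\gamma$ on $\frac14\Z$. Every real number is within $1/8$ of this grid, so \eqref{eq:bernstein} gives $\|S\|_\infty\le84\sqrt2\,\gamma+\frac\pi8\|S\|_\infty$. Thus $\|S\|_\infty\le168\sqrt2\,\gamma<10^{-3}$.
\end{proof}

\subsection{Exact Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=5\gamma^{-2}\log(n/\delta)$ and $C=7040\gamma^{-2}$, so that $m\ge1408\,sL$. Run \eqref{eq:iteration} on the same draws for $2s+1$ targets. Let $Q_0$ be the output for $(u,0)$, and let $Q_1,\dots,Q_{2s}$ be the outputs for the standard basis vectors of $\C^{2s}$. Recall that $s\le n/4$. By Lemmas~\ref{lm:kaczmarz} and~\ref{lm:uniform}, outside an event of probability at most
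\[
(2s+1)\big(3se^{-L}+16ne^{-\gamma^2L}\big)\le17n^2(\delta/n)^5\le\delta,
\]
every $JQ_\nu$ is within $\frac12$ of its target in the $\ell_1$ norm, and $\|Q_\nu-HJQ_\nu\|_\infty\le10^{-3}$ for every $\nu$. Assume that this holds.

The matrix $A=[JQ_1\ \cdots\ JQ_{2s}]$ satisfies $\|I-A\|_{1\to1}\le\frac12$, so it is invertible and $\|A^{-1}\|_{1\to1}\le2$. Set
\[
b=A^{-1}\big((u,0)-JQ_0\big),\qquad Q=Q_0+\sum_{\nu=1}^{2s}b_\nu Q_\nu .
\]
Then $Q$ is supported on $T$, $JQ=(u,0)$ and $\|b\|_1\le1$. Consequently $HJQ=\bar Q$, and by linearity $\|Q-\bar Q\|_\infty\le2\cdot10^{-3}$.

The polynomial $Q-\bar Q$ has a double zero at every node, and by \eqref{eq:bernstein} its second derivative is bounded by $2\pi^2\cdot10^{-3}$. Hence
\[
|Q(t)-\bar Q(t)|\le\tfrac1{100}\min\{1,d(t)^2\}.
\]
Comparing with \eqref{eq:margin}, we find $|Q|<1$ off $\Lambda$. By \eqref{eq:dictionary}, the coefficient vector of $Q$ satisfies \eqref{eq:cert}.

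Finally, since $A$ is invertible, polynomials supported on $T$ can take any prescribed values at $t_1,\dots,t_s$. By \eqref{eq:dictionary}, this says that the vectors $a(f_k)_T$ are linearly independent. Proposition~\ref{pro:cert} and Section~\ref{sec:localize} now give the theorem.
\end{proof}

\section{Conclusion and Open Questions}

Building the certificate one sample at a time replaces the analysis of a random kernel by a telescoping sum and a scalar martingale. At a fixed point $t$, the random part of the proof used only a bound on $w_j$ and $\|e_j\|_2$, a lower bound on $D$, and the two properties in \eqref{eq:centered}. It is therefore natural to ask whether the method also shortens the stability theory of~\cite{PKP} for other continuous dictionaries.

The value $4/n$ of the separation was essential only in Section~\ref{sec:full}. With full data and large $n$, separation $2.52/(n-1)$ is known to suffice, through much finer kernel estimates~\cite{FG}. It would be interesting to reach that constant by an argument that can also be checked by hand.

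\appendix

\section{Proof of Lemma~\ref{lm:kernel}}\label{apx:kernel}

\begin{proof}
The function $(1+\cos\xi)/(2\pi)$ is an even probability density on $[-\pi,\pi]$ with second moment $\sigma$. Its first and third absolute moments are therefore at most $\sqrt\sigma\le\sigma$ and $\pi\sigma$. Differentiating under the integral gives the values at $0$ and part (a).

For (b), Euler's product for the sine gives $\kappa(t)=\prod_{p\ge2}(1-t^2/p^2)$. For $t^2\in[0,4]$, each factor is a nonnegative, decreasing, affine function of $t^2$. The product is thus nonnegative, decreasing and convex in $t^2$ on that interval. Since $\kappa(0)=1$ and $\kappa(1)=1/2$, this proves (b) for $|t|<2$. For $t>1$, write
\[
\kappa(t)=-\frac1\pi\operatorname{Im}\big(h(t)e^{i\pi t}\big),\qquad h(t)=\frac1{(t-1)t(t+1)} .
\]
As $\kappa$ is even, $|\kappa(t)|\le h(2)/\pi=1/(6\pi)<1/16$ for $|t|\ge2$.

For (c), let $t\ge3$ and put $h_\ell=(-1)^\ell h^{(\ell)}(t)/h(t)$. By the product rule, $h_\ell$ is a sum of $3\cdot4\cdots(\ell+2)$ terms, each a product of $\ell$ numbers from $\{\frac1{t-1},\frac1t,\frac1{t+1}\}\subset(0,\frac12]$. So $h_1\in[0,\frac32]$, $h_2\in[0,3]$ and $h_3\in[0,\frac{15}2]$. The first three derivatives of $h(t)e^{i\pi t}$, divided by $h(t)$, have moduli
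\begin{align*}
|-h_1+i\pi|&\le|1.5+3.2i|<4,\\
|h_2-\pi^2-2\pi ih_1|&\le|10+10i|<16,\\
|3\pi^2h_1-h_3+i(3\pi h_2-\pi^3)|&\le|45+32i|<64 .
\end{align*}
Hence $4^{-\ell}|\kappa^{(\ell)}(t)|\le h(|t|)/\pi$ for $|t|\ge3$ and $0\le\ell\le3$. This bound also justifies differentiating \eqref{eq:nodes} term by term. Finally, the partial fractions $2h(t)=\frac1{t-1}-\frac2t+\frac1{t+1}$ and the alternating harmonic series give $\sum_{r\ge1}h(2r)=\log2-\frac12$. Since $h$ is decreasing, the sum in (c) is at most
\[
\frac1\pi\Big(\log2-\frac12-h(2)+h(3)\Big)=\frac{\log2-5/8}\pi<\frac{0.069}\pi<\frac1{45}.\qedhere
\]
\end{proof}

\end{document}
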